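\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem*{example}{Example}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\frakp}{\mathfrak p}
\newcommand{\D}{\mathcal D}
\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\sN}{\mathsf N}
\newcommand{\bT}{\mathbf T}
\newcommand{\bU}{\mathbf U}
\newcommand{\bS}{\mathbf S}
\newcommand{\bV}{\mathbf V}
\newcommand{\ff}{\mathbf f}
\newcommand{\hh}{\mathbf h}
\newcommand{\tF}{\widetilde F}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}
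\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\con}{con}
\DeclareMathOperator{\Eis}{Eis}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Mp}{Mp}

\begin{document}

\title{On $p$-adic harmonic Maass forms of general weight and level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Griffin constructed $p$-adic analogs of harmonic Maass forms on the entire modular curve, provided that the weight is $0$ and the level is square free and prime to $p$. We remove these restrictions: such forms exist in every integer weight $2-k\leq 0$, at every level, and for every prime. In even weight they correspond to complex harmonic Maass forms, and the correspondence controls both Fourier coefficients and twisted traces of CM values.

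For odd $p$ prime to the level we also construct $p$-adic harmonic Maass forms of weights $1/2,-1/2,-3/2,\dots$ on the entire curve. In particular Griffin's weight $1/2$ lifts, which were defined as formal series, are $q$-expansions of such forms.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

Guerzhoy, Kent and Ono \cite{GKO} and Bringmann, Guerzhoy and Kane \cite{BGK} found that mock modular forms, suitably corrected, give rise to $p$-adic modular forms. Candelori and Castella \cite{CC} explained this through de Rham cohomology. These forms live on or near the ordinary locus, so they cannot be evaluated at every CM point.

Griffin \cite{Griffin} used limits of Hecke operators to construct $p$-adic harmonic Maass functions on the whole modular curve, and matched their coefficients and CM traces with those of complex harmonic Maass functions. His theorems require weight $0$, square free level $N$, and $p\nmid N$. When $p\mid N$, his limits give conflicting values on the supersingular locus \cite[\S4.3]{Griffin}. In half-integer weight he obtains formal $q$-series, and leaves open the problem of a theory of forms behind them \cite[\S9]{Griffin}. Here we remove the three restrictions, and we give such a theory in half-integer weight for $p\nmid 2N$.

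Let $k=2\kappa\geq2$ be even and let $K\subset\Qb$ be a number field. The letter $\nu$ denotes either a prime $\frakp$ of $K$, lying over $p$, or an embedding $\sigma:K\to\C$, in which case $K_\sigma$ means $\C$. We write $S_k$, $M_k$ and $M^!_k$ for the cuspidal, holomorphic and weakly holomorphic forms, and $S_k^!\subset M_k^!$ for the forms with no constant term at any cusp. The suffix $(N;L)$ indicates the group $\Gamma_0(N)$ and the coefficient field $L$. By the Hecke algebra we mean the algebra generated by all the Hecke operators and Atkin--Lehner involutions.

Let $\D=q\frac{d}{dq}$. The quotient $S^!_k/\D^{k-1}M^!_{2-k}$ contains $S_k$ and has twice its dimension. A \emph{splitting} is a complement $W$ to $S_k(N;K_\frakp)$ in this quotient which is stable under the Hecke algebra. Splittings always exist (Section \ref{SecMaass}), and our results hold for each of them.

\begin{theorem}\label{Thm1}
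Let $k\geq 2$ be even, let $N$ be any positive integer, and let $\frakp$ be any prime of $K$. Each splitting determines a $K_\frakp$ vector space $H_{2-k}(N;K_\frakp)$ of locally analytic, $\Gal(\overline K_\frakp/K_\frakp)$-equivariant modular forms of weight $2-k$, defined at every point of $Y_0(N)(\C_p)$, with the following properties.
\begin{enumerate}
\item It contains $M^!_{2-k}(N;K_\frakp)$.
\item It is stable under the Hecke algebra.
\item At each cusp, each of its elements $F$ has a $q$-expansion with finite principal part, which converges to $F$ for all $0<|q|<1$. The expansion at $\infty$ lies in $K_\frakp((q))$ and determines $F$.
\item With level $N$ and coefficients in $K_\frakp$ throughout, there are exact sequences
\begin{gather*}
0\to M_{2-k}\to H_{2-k}\xrightarrow{\ \D^{k-1}\ }M^!_k\to M_k\to0,\\
0\to M^!_{2-k}\to H_{2-k}\to S_k^*\to0.
\end{gather*}
\end{enumerate}
\end{theorem}

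The map to the dual space $S_k^*$ is given by the Bruinier--Funke pairing $\{h,F\}$ of \eqref{EqPair}, and it plays the role of the shadow. For a suitable splitting we recover the space of \cite[Theorem 1.1]{Griffin} whenever that space is defined (Remark \ref{RmkGriffin}). All these spaces lie in a larger one which does not depend on $W$, and which exists for odd $k$ and all congruence subgroups as well (Theorem \ref{ThmBig}).

Now let $g=\sum a_g(m)q^m\in S_k(N;K)$ be a newform, and fix a splitting at each prime. Let $H^g_{2-k}(N;K,\nu)$ consist of those $F\in H_{2-k}(N;K_\nu)$ whose principal part is defined over $K$ and which pair to zero with the Hecke complement of $g$ in $S_k$. For $\nu=\sigma$ the last condition says that the shadow is a multiple of $g^\sigma$.

Suppose $D\equiv s^2\pmod{4N}$ is a fundamental discriminant, and $\Delta\equiv r^2\pmod{4N}$ satisfies $D\Delta<0$. In \eqref{EqTrace} we define a twisted trace $\mathbf t_{D,s}(\Delta,r)(F)$ over the CM points of discriminant $D\Delta$. For $k=2$ it is the trace studied by Griffin, and in general it is a trace of values of $F$ raised to weight $0$. Let $\mathbf b_g(\Delta,r)\in K$ be the coefficients of the weight $\kappa+1/2$ cusp form attached to $g$ (Section \ref{SecWeil}), and let $L(g,\Delta,\cdot)$ be the $L$-function of $g$ twisted by $\leg{\Delta}{\cdot}$.

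\begin{theorem}\label{Thm2}
The following are true for all even $k\geq2$ and all $N$, with $\nu$ running over all places of $K$.
\begin{enumerate}
\item Matching principal parts gives Hecke equivariant bijections between the spaces $H^g_{2-k}(N;K,\nu)$. Below, $(F^\nu)_\nu$ is a family of matched forms, with coefficients $a_F^\nu(m)$ at $\infty$.
\item There are $\alpha^\nu\in K_\nu$ such that for every $m\geq1$ the number
\[a^\nu_F(m)-\alpha^\nu\frac{a_g(m)}{m^{k-1}}\]
lies in $K$ and is independent of $\nu$.
\item For each $(D,s)$ there are $\boldsymbol\alpha^\nu_{D,s}\in K_\nu$ such that for every $(\Delta,r)$ the number
\[\mathbf t_{D,s}(\Delta,r)(F^\nu)-\boldsymbol\alpha^\nu_{D,s}\,\mathbf b_g(\Delta,r)\]
lies in $K$ and is independent of $\nu$.
\item Let $\Delta$ be fundamental. If $L(g,\Delta,\kappa)=0$, or if $k=2$ and $L'(g,D,1)=0$, then $\mathbf t_{D,s}(\Delta,r)(F^\nu)$ itself lies in $K$ and is independent of $\nu$.
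\end{enumerate}
\end{theorem}

This extends \cite[Theorem 1.3]{Griffin}. Our last theorem concerns vector valued forms of weight $w=3/2-\kappa$ for $\tilde\rho$, the Weil representation of index $N$ or its conjugate. Fix $\Qb\hookrightarrow\C_p$, and let $a$ be a real algebraic number with $|a|\leq2p^{(k-1)/2}$. Let $H^a_{w,\tilde\rho}$ be the $\Qb$ vector space of complex harmonic Maass forms $\ff$ with algebraic principal part for which $(a-\bT_p)\ff$ is weakly holomorphic with algebraic coefficients. As $a$ varies, these spaces span all harmonic Maass forms whose shadow is orthogonal to the unary theta series. This is no condition if $w<1/2$.

\begin{theorem}\label{Thm3}
Let $\kappa\geq1$ and $p\nmid2N$. There is a linear map $\ff\mapsto\ff^\frakp$ from $H^a_{w,\tilde\rho}$ to the forms of weight $w$ and type $\tilde\rho$ on $Y(8N)(\C_p)$ which are analytic on every residue disc, supersingular ones included. It has the following properties.
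\begin{enumerate}
\item It is the identity on weakly holomorphic forms with algebraic coefficients.
\item It commutes with the Atkin--Lehner involutions and with $\bT_\ell$ for all primes $\ell\nmid2N$.
\item The form $\ff^\frakp$ has a $q$-expansion with the same principal part as $\ff$. This expansion converges to $\ff^\frakp$ for $0<|q|<1$ and determines $\ff^\frakp$.
\item Let $N$ be square free, and let $F^\sigma\in H_0^g(N;K,\sigma)$ have no constant terms. If $\ff$ is its weight $1/2$ lift $\vartheta^{1/2}_{\Delta,r}(F^\sigma)$ and $a=a_g(p)$, then the $q$-expansion of $\ff^\frakp$ is the series $\vartheta^{1/2}_{\Delta,r}(F^\frakp)$ of \cite[\S9]{Griffin}.
\end{enumerate}
\end{theorem}

The forms in Theorem \ref{Thm1} are $p$-adic primitives of weakly holomorphic forms. Primitives of modular forms go back to Coleman \cite{ColemanShimura}, and are evaluated at CM points for $p\nmid N$ in \cite{BDP}. For trivial coefficients, Colmez \cite{Colmez} and Vologodsky \cite{Vologodsky} integrate on curves with arbitrary reduction. We follow the idea of Coleman--Gross \cite{CG} and Nekov\'a\v r \cite{Nekovar} of splitting cohomology by Frobenius weights, and we use a residue formula like that of Besser \cite{Besser} as a definition.

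Theorem \ref{Thm2} (3) rests on a statement of Gross--Kohnen--Zagier type \cite{GKZ}, for which we claim no novelty. Du \cite{Du} has recently used isogeny correspondences to prove that Heegner cycles are modular in the Chow group for $\kappa\geq2$. We need a cohomological version, which we prove directly by the restriction method of Zagier \cite{Zagier} and Yuan--Zhang--Zhang \cite{YZZ1}. The proof of Theorem \ref{Thm3} is independent of the other two. It combines Griffin's idea of summing Hecke operators with overconvergence \cite{Buzzard,Ramsey} and Dwork's principle of continuation along Frobenius.

\begin{remark}
We do not prove that $L'(g,D,\kappa)=0$ forces algebraic traces when $k>2$. For this one would want Heegner cycles of height zero to be torsion, a case of the Beilinson--Bloch conjectures. Theorem \ref{Thm3} leaves open the primes $p\mid2N$ and unary theta shadows. We also do not address the bounds on denominators in \cite[Theorem 1.4]{Griffin}.
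\end{remark}

\begin{example}
Let $N=1$, $K=\Q$ and $g=\eta^{24}$. For every $\nu$ there is a unique form
\[F^\nu=q^{-1}-\tfrac{65520}{691}+O(q)\]
of weight $-10$. The numbers $\mathbf b_g$ are the coefficients of the weight $13/2$ form $q-56q^4+120q^5-\cdots$. Hence for each fundamental $D<0$, the difference
\[\mathbf t_{D,s}(5,1)(F^\nu)-120\,\mathbf t_{D,s}(1,1)(F^\nu)\]
is a single rational number, whether it is computed in $\C$ or in any $\Q_p$.
\end{example}

Sections \ref{SecModular} and \ref{SecMaass} contain background on modular forms and on complex harmonic Maass forms. We construct the $p$-adic forms of integer weight in Section \ref{SecConstruction}, and prove Theorem \ref{Thm1} and the first half of Theorem \ref{Thm2} in Section \ref{SecStructure}. Section \ref{SecTraces} treats CM values, and Section \ref{SecHalf} treats half-integer weight.

\section{Modular forms}\label{SecModular}

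\subsection{De Rham cohomology}
In this subsection and in Section \ref{SecConstruction}, $k\geq2$ may be odd. Put $n=k-2$. For $M\geq3$ let $Y=Y(M)$ be the connected modular curve $\Gamma(M)\backslash\mathfrak H$, over $\Qb$, $\C$ or $\C_p$ according to context. Let $X$ be its compactification and $\mathcal E\to Y$ the universal elliptic curve. If $N\mid M$, we regard forms of level $N$ as $\Gamma_0(N)$-invariant forms on $Y$. Every Galois conjugate of the cover $Y\to Y_0(N)$ is isomorphic to it, compatibly with $\mathcal E$. The facts recalled below are standard (see \cite{Scholl1,ColemanShimura,CC}).

Let $\cH=H^1_{dR}(\mathcal E/Y)$, extended canonically to $X$, with its connection $\nabla$, its alternating pairing $\langle\,,\rangle$, and its Hodge line $\omega$. At each cusp the Tate curve gives a basis with
\[e_1\in\omega,\qquad\nabla e_1=e_2\,\tfrac{dq}q,\qquad\nabla e_2=0,\qquad\langle e_1,e_2\rangle=1.\]
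Put $\V_m=\Sym^m\cH$ and $\V=\V_n$, with $\langle u^n,v^n\rangle=\langle u,v\rangle^n$. A local section $F$ of the quotient $\omega^{-n}$ of $\V$ has a unique lift $\tF$ to $\V$ with $\nabla\tF\in\omega^n\otimes\Omega^1$. In the basis above,
\begin{equation}\label{EqBol}
\tF=\sum_{j=0}^n\frac{(-1)^j}{j!}\,\D^jF\;e_1^je_2^{n-j},\qquad
\nabla\tF=\omega_f:=\frac{(-1)^n}{n!}\,f\,e_1^n\,\frac{dq}q,
\end{equation}
where $f=\D^{k-1}F$. The second equation defines $\D^{k-1}$ at every point of $Y$.

The map $f\mapsto\omega_f$ identifies $M_k^!/\D^{k-1}M^!_{2-k}$ with the de Rham cohomology $H^1(Y,\V)$. If $\cP$ is the image of $S_k^!$ and $\Eis$ is the space of holomorphic Eisenstein series, then
\begin{equation}\label{EqEis}
H^1(Y,\V)=\cP\oplus\Eis.
\end{equation}
The two projectors are polynomials in $T_\ell$, for any prime $\ell\equiv1\pmod M$. We also have $H^0(Y,\V)=M_{2-k}$, which is zero unless $k=2$.

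For $x\in X$, let $H^0_x$ and $H^1_x$ be the kernel and cokernel of $\nabla$ on meromorphic germs at $x$. They are dual under $(u,\xi)\mapsto\Res_x\langle u,\xi\rangle$. For $y\in Y$ this identifies $H^1_y$ with the fibre $\V_y$, and we write $\Res_y\xi\in\V_y$ for the class of $\xi$. For a finite set $\Sigma\subset Y$ the sequence
\begin{equation}\label{EqRes}
0\to\cP\to H^1(Y-\Sigma,\V)\to\bigoplus_{x\in\Sigma\cup\{\mathrm{cusps}\}}H^1_x\to H^0(Y,\V)^*\to0
\end{equation}
is exact.

The \emph{principal part} of a form is the collection of its terms $q^m$ with $m\leq0$ at all cusps, and the \emph{polar part} omits the constant terms. In level $N$, rationality of a principal part refers to the model of $X_0(N)$ over $\Q$. Define
\begin{equation}\label{EqPair}
\{h,F\}=\sum_{c}\Res_c\Big(hF\,\frac{dq}q\Big),\qquad (f,h)=\sum_c\Res_c\langle\tF_c,\omega_h\rangle,
\end{equation}
where $c$ runs over the cusps. In the second formula $f,h\in S_k^!$, and $\tF_c$ is any primitive of $\omega_f$ near $c$. This is a perfect pairing on $\cP$, for which $S_k$ is its own orthogonal complement. If $f=\D^{k-1}F$ then $\{h,F\}=n!\,(f,h)$.

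\subsection{Half-integer weight}\label{SecWeil}
The Weil representation $\rho$ of $\Mp_2(\Z)$ has basis $\mathfrak e_r$, for $r\in\Z/2N\Z$, and
\[\rho(T)\mathfrak e_r=e^{2\pi i r^2/4N}\mathfrak e_r,\qquad\rho(S)\mathfrak e_r=\frac{e^{-\pi i/4}}{\sqrt{2N}}\sum_se^{-2\pi irs/2N}\mathfrak e_s.\]
A $q$-series of type $\tilde\rho$ has the shape $\sum b(\Delta,r)q^{\pm\Delta/4N}\mathfrak e_r$ with $\Delta\equiv r^2\pmod{4N}$. The sign is $+$ for $\tilde\rho=\rho$ and $-$ for $\tilde\rho=\overline\rho$. For a prime $\ell\nmid2N$, let $\bU_\ell$, $\bS_\ell$ and $\bV_\ell$ replace $b(\Delta,r)$ by
\[b(\ell^2\Delta,\ell r),\qquad\leg\Delta\ell b(\Delta,r),\qquad b(\Delta/\ell^2,r/\ell)\]
respectively. As in \cite[\S7]{Griffin}, the Hecke operators are normalized by
\begin{equation}\label{EqHeckeHalf}
\bT_\ell=\begin{cases}\bU_\ell+\ell^{\kappa-1}\bS_\ell+\ell^{k-1}\bV_\ell&\text{in weight }\kappa+1/2,\\ \bV_\ell+\ell^{\kappa-1}\bS_\ell+\ell^{k-1}\bU_\ell&\text{in weight }3/2-\kappa.\end{cases}
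\end{equation}
The Atkin--Lehner involutions permute the components.

Holomorphic and weakly holomorphic forms have bases with rational coefficients \cite{McGraw}. By Skoruppa--Zagier \cite{SZ} and Skoruppa \cite{Skoruppa}, the forms in $S_{\kappa+1/2,\tilde\rho}$ with eigenvalue $a_g(\ell)$ for almost all $\ell$ make up a space of dimension at most one. For each choice of $\tilde\rho$ we fix a form over $K$ spanning this space, possibly zero, and call its coefficients $\mathbf b_g(\Delta,r)$.

\section{Harmonic Maass forms}\label{SecMaass}

We use the definition of \cite[\S3]{Griffin}, so a complex harmonic Maass form is a sum $F^++F^-$, where $F^+$ is a Laurent series in $q$ and $F^-$ decays exponentially at each cusp. We recall two facts from \cite{BF,BOR}. First, $F$ is determined by its principal part, and the principal parts $\Pi$ which occur in $H_{2-k}(N;\C)$ are those satisfying
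\begin{equation}\label{EqPP}
\{E,\Pi\}=0\quad\text{for all }E\in\Eis.
\end{equation}
Second, $S_k^!=S_k\oplus\D^{k-1}H_{2-k}$. This gives a splitting over $\C$. The existence of a Hecke equivariant projection onto $S_k$ is a linear problem over $\Q$, so splittings exist over every field of characteristic $0$.

Formula \eqref{EqBol}, with $\D=\frac1{2\pi i}\frac\partial{\partial\tau}$, lifts $F\in H_{2-k}(N;\C)$ to a smooth section $\tF$ of $\V$. It is the unique lift with $\nabla^{1,0}\tF\in\omega^n\otimes\Omega^1$, and so it is $\Gamma_0(N)$-invariant.

Cohomology with coefficients in tensor constructions on $\cH$ carries a functorial mixed Hodge structure \cite{Zucker,MSaito}. For $H^1(Y-\Sigma,\V)$, the Hodge filtration comes from the de Rham complex with logarithmic poles along $\Sigma$ and the cusps. A \emph{logarithmic form} will mean a global section of $\V\otimes\Omega^1_X(\log)$.

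\begin{lemma}\label{LemLog}
Every class in $\Fil^\kappa H^1(Y-\Sigma,\V)$ is represented by a logarithmic form. If the class is defined over $\Qb$, the form may be chosen over $\Qb$.
\end{lemma}
\begin{proof}
The class comes from the complex $\Fil^\kappa\V\to\Fil^{\kappa-1}\V\otimes\Omega^1_X(\log)$, so the obstruction lies in $H^1(X,\Fil^\kappa\V)$. The graded pieces of $\Fil^\kappa\V$ are $\omega^2,\omega^4,\dots,\omega^n$. These have no $H^1$, since $\omega^2\simeq\Omega^1_X(\mathrm{cusps})$.
\end{proof}

\begin{proposition}\label{PropComplex}
Let $F\in H_{2-k}(N;\C)$ have principal part $\Pi$. If $\xi$ is a logarithmic form whose class lies in $\overline{\Fil^\kappa}$, then
\begin{equation}\label{EqValue}
\sum_{y\in\Sigma}\langle\tF(y),\Res_y\xi\rangle=-\sum_c\Res_c\langle\widetilde\Pi,\xi\rangle.
\end{equation}
\end{proposition}
\begin{proof}
Let $f=\D^{k-1}F$. Then $\mu=\nabla\tF-\omega_f$ is a closed $(0,1)$-form. It involves only $F^-$, so it decays exponentially at the cusps. We have $d\langle\tF,\xi\rangle=\langle\mu\wedge\xi\rangle$. By Stokes' theorem, the difference of the two sides of \eqref{EqValue} is a constant times $\int_{Y-\Sigma}\langle\mu\wedge\xi\rangle$.

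By Lemma \ref{LemLog} we may write $\xi=\overline{\xi'}+\nabla G$, with $\xi'$ logarithmic and $G$ smooth on $Y-\Sigma$. This equation shows that $G$ grows at most like a power of $|\log|t||$ in a local parameter $t$ at each puncture. Now $\langle\mu\wedge\overline{\xi'}\rangle=0$ by type, so the integrand is $-d\langle\mu,G\rangle$. The boundary terms tend to $0$, and the integral vanishes.
\end{proof}

\section{$\frakp$-adic harmonic Maass forms}\label{SecConstruction}

In this section we work over $\C_p$, and $p$ may divide $M$ to any power. The form $\omega_f$ has primitives near every point, and the problem is to fix the constants of integration. We fix them by a reciprocity law, and then show that the resulting germs fit together.

\subsection{Frobenius and monodromy}
A \emph{structure} on a finite dimensional $\C_p$ vector space $A$ is an isomorphism $A\simeq A^0\otimes\C_p$, where $A^0$ is a vector space over the uncompleted field $\Q_p^{\mathrm{nr}}$ with a semilinear bijection $\varphi$ and a linear map $\sN$ such that $\sN\varphi=p\varphi\sN$. A \emph{morphism} is a map induced by a map of $(\varphi,\sN)$-modules. We write $A(-1)$ for $A$ with $\varphi$ multiplied by $p$.

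The pair $(A^0,\varphi)$ descends to the unramified extension of some degree $d$, and two descents agree once $d$ is enlarged. Let $A_i$ be the part on which the eigenvalues of $\varphi^d$ are $p^d$-Weil numbers of weight $i$. The functor $A\mapsto A_i$ is exact, and $\sN A_i\subset A_{i-2}$. We call $A$ \emph{pure of weight $m$} if $A=\bigoplus A_i$ and $\sN^j:A_{m+j}\to A_{m-j}$ is bijective for all $j\geq0$. Duals, tensor products and direct summands of pure objects are pure of the expected weights.

\begin{lemma}\label{LemSplit}
Let $A$ be pure of weight $m+1$ and $B$ pure of weight $m$. Then every morphism $A\to B$ is zero, and every extension of $A$ by $B$ splits uniquely.
\end{lemma}
\begin{proof}
The space $L=A^*\otimes B$ is pure of weight $-1$, so $\sN:L_0\to L_{-2}$ is bijective. A morphism lies in the kernel of this map. Given an extension, choose a section $s$ over $\Q_p^{\mathrm{nr}}$ which preserves weights. Then $\sN s-s\sN\in L_{-2}$, and $s$ may be changed by any element of $L_0$. Hence exactly one such section commutes with $\sN$. By uniqueness it equals $\varphi s\varphi^{-1}$.
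\end{proof}

We need the following known results.

\begin{theorem}\label{ThmHK}
\begin{enumerate}
\item \textup{(Hyodo--Kato theory; see \cite{CN,BGV}.)} The de Rham cohomology of a smooth quasi-compact dagger variety over $\C_p$ is finite dimensional and carries a structure. This is compatible with pullback, cup products, and conjugation by $\Gal(\overline\Q_p/\Q_p)$. The class $dt/t$ on $\mathbb G_m$ spans $\C_p(-1)$. For a smooth proper variety over $\overline\Q_p$, the structure is $D_{\mathrm{pst}}$ of its $p$-adic \'etale cohomology.
\item \textup{(T.~Saito \cite{TSaito}.)} For a newform of weight $k\geq2$ and any level, $D_{\mathrm{pst}}$ of the associated representation in \'etale cohomology is pure of weight $k-1$.
\end{enumerate}
\end{theorem}

The group $H^i(U,\V_m)$ is cut out of $H^{i+m}_{dR}(\mathcal E^m|_U)$ by sign changes and permutations of the factors. The same is true for the other tensor constructions on $Y$ or $Y\times Y$ used below. Our spaces $U$ will be smooth and partially proper. For these, the cohomology is the inverse limit of the cohomology of an exhausting sequence of quasi-compact dagger opens, and it agrees with algebraic de Rham cohomology if $U$ is algebraic \cite{GK}. A finite dimensional limit is the stable image in one term of the sequence. Thus each such group, if finite dimensional, has a functorial structure. We record three consequences.

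(a) The space $\cP$ is the isomorphic image of a summand of the cohomology of a smooth proper Kuga--Sato variety, whose \'etale realization is a sum of representations attached to newforms \cite{Scholl2}. Hence $\cP$ is a subobject of $H^1(Y,\V)$, pure of weight $k-1$.

(b) Each $y\in Y(\C_p)$ lies in an open disc $B$ on which $\cH$ has a horizontal basis. Restriction identifies $H^0(B,\V)$ with each fibre, in particular with a fibre over $\overline\Q_p$. Since $H^1$ of an elliptic curve is pure of weight $1$, the fibre $\V_y$ is pure of weight $n$. Moreover $H^1(B-y,\V)=H^0(B,\V)\cup dt/t$. Hence $\Res_y$ is a morphism to $\V_y(-1)$, which is pure of weight $k$. Residues for the other coefficient systems are morphisms in the same way.

(c) For $\gamma\in\GL_2^+(\Q)$ and $M'$ sufficiently divisible, $\tau\mapsto\gamma\tau$ defines a finite \'etale map $\pi:Y(M')\to Y(M)$. It is covered by a quasi-isogeny, which identifies $\pi^*\V$ with $\V$ and scales the pairing by a constant. Thus $\pi^*$ is a morphism. So is the trace $\pi_*$, which becomes a sum of pullbacks on a Galois closure. In particular \eqref{EqEis} is a decomposition into subobjects.

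\begin{proposition}\label{PropPr}
For each finite $\Sigma\subset Y(\C_p)$ there is a unique morphism
\[\pr:H^1(Y-\Sigma,\V)\to\cP\]
which is the identity on $\cP$ and zero on $\Eis$. These maps are compatible with enlarging $\Sigma$, and they commute with $\pi^*$ and $\pi_*$.
\end{proposition}
\begin{proof}
As $Y$ is affine, $H^1(Y-\Sigma,\V)/\Eis$ is an extension of $\bigoplus_{y\in\Sigma}\V_y(-1)$ by $\cP$. Lemma \ref{LemSplit} gives existence and uniqueness. Each compatibility holds on $H^1(Y,\V)$. Its failure is therefore a morphism from a pure object of weight $k$ to one of weight $k-1$, and so is zero.
\end{proof}

\subsection{The construction}
Call an open disc $B'=\{|t|<1\}\subset X$ \emph{good} if it contains no cusp other than possibly its center, and if $\V$ has a basis on $B'$ in which $\nabla=d+J\,dt/t$ for a constant nilpotent matrix $J$. Every point of $Y$ is the center of a good disc. At a cusp, the entire Tate disc $|q^{1/M}|<1$ is good.

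\begin{proposition}\label{PropPrim}
Let $f\in S_k^!$. There are meromorphic germs $\tF_x$, for $x\in X(\C_p)$, with $\nabla\tF_x=\omega_f$ and
\begin{equation}\label{EqRec}
\sum_{x\in X(\C_p)}\Res_x\langle\tF_x,\xi\rangle=(f,\pr\xi)
\end{equation}
for every rational $\V$-valued differential $\xi$ on $X$. This family is unique up to adding an element of $H^0(Y,\V)$. On a good disc, all the $\tF_x$ are germs of one meromorphic section.
\end{proposition}
\begin{proof}
Choose arbitrary local primitives; they exist at the cusps because $f$ has no constant terms. Consider the difference of the two sides of \eqref{EqRec} as a functional of $\xi$. If $\xi=\nabla G$, it equals $-\sum_x\Res_x\langle\omega_f,G\rangle=0$. If $\xi=\omega_h$ with $h\in S_k^!$, it vanishes by \eqref{EqPair}. By \eqref{EqRes} it therefore factors through a subspace of $\bigoplus_xH^1_x$, and so it is given by some $(u_x)\in\prod_xH^0_x$. Subtracting $u_x$ from $\tF_x$ gives \eqref{EqRec}. The annihilator of that subspace is $H^0(Y,\V)$, which gives uniqueness.

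Let $B'$ be a good disc with center $x$. Termwise integration extends $\tF_x$ to a primitive $G$ of $\omega_f$ on $B'-x$. Fix $y\in B'-x$. It suffices to show that $\tF_y(y)=G(y)$. Put
\[B=\{|t|\leq|t(y)|\},\qquad A=B'-B,\qquad O=Y^{\mathrm{an}}-B.\]
On both $B'-x$ and the annulus $A$, the cohomology of $\V$ is given by the kernel and cokernel of $J$. The Mayer--Vietoris sequence for $Y^{\mathrm{an}}-x=O\cup(B'-x)$ thus shows that $H^1(Y-x,\V)\to H^1(O,\V)$ is bijective. It follows that the subobject
\[\mathcal K=\ker\big(H^1(Y-\{x,y\},\V)\to H^1(O,\V)\big)\]
is mapped isomorphically onto $\V_y(-1)$ by $\Res_y$. So $\mathcal K$ is pure of weight $k$, and $\pr\mathcal K=0$ by Lemma \ref{LemSplit}.

Let $\xi$ be a differential, regular on $Y-\{x,y\}$, which represents a class in $\mathcal K$. Then $\xi=\nabla\Lambda$ on $O$. Using residues along $A$, we find
\[\Res_x\langle G,\xi\rangle+\Res_y\langle G,\xi\rangle=\Res_A\langle G,\xi\rangle=-\Res_A\langle\omega_f,\Lambda\rangle.\]
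Similarly $\Res_c\langle\tF_c,\xi\rangle=-\Res_c\langle\omega_f,\Lambda\rangle$ at each cusp $c\neq x$. The right hand sides add up to $0$ by the rigid analytic residue theorem on $O$ \cite{ColemanRec}. Comparing with \eqref{EqRec}, we obtain $\langle\tF_y(y)-G(y),\Res_y\xi\rangle=0$. Since $\Res_y\xi$ is an arbitrary element of $\V_y$, the proof is complete.
\end{proof}

The germs therefore define a locally analytic section of $\V$ on $Y(\C_p)$. Its image $F$ in $\omega^{-n}$ satisfies $\D^{k-1}F=f$, and is given by a convergent Laurent series on each punctured Tate disc. Let $\mathbb H_{2-k}$ be the space of all forms $F$ obtained in this way, for all $M$ and $f$.

\begin{theorem}\label{ThmBig}
For every integer $k\geq2$, the space $\mathbb H_{2-k}$ contains the weakly holomorphic forms and is stable under the slash action of $\GL_2^+(\Q)$. For each congruence subgroup $\Gamma$, its invariants fit into an exact sequence
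\[0\to M_{2-k}(\Gamma;\C_p)\to\mathbb H_{2-k}^\Gamma\xrightarrow{\ \D^{k-1}\ }S_k^!(\Gamma;\C_p)\to0.\]
\end{theorem}
\begin{proof}
If $F$ is weakly holomorphic, both sides of \eqref{EqRec} vanish. Let $\pi$ be as in (c), and suppose $F$ satisfies \eqref{EqRec}. Using the pulled back pairing on $X(M')$, Proposition \ref{PropPr} gives
\[\sum\Res\langle\pi^*\tF,\xi\rangle=\sum\Res\langle\tF,\pi_*\xi\rangle=(f,\pr\pi_*\xi)=(\pi^*f,\pr\xi).\]
Thus $\pi^*F$ satisfies \eqref{EqRec} as well. This gives both compatibility with change of level and stability. The sequence is exact for $\Gamma(M)$ by Proposition \ref{PropPrim}, and then for all $\Gamma$ by averaging.
\end{proof}

\section{Structure of the space $H_{2-k}(N;K_\frakp)$}\label{SecStructure}

From now on $k$ is even. In weight $2-k$ we write $\widehat T_m=m^{k-1}T_m$, so that $\D^{k-1}$ carries $\widehat T_m$ to $T_m$. By Theorem \ref{ThmHK} and uniqueness, $\pr$ is compatible with Galois conjugation, and hence so is \eqref{EqRec}. Thus $\Gal(\overline K_\frakp/K_\frakp)$ acts on $\mathbb H_{2-k}^{\Gamma_0(N)}$, and it acts coefficient-wise on expansions at $\infty$. We define $H_{2-k}(N;K_\frakp)$ to be the space of Galois invariant $F\in\mathbb H_{2-k}^{\Gamma_0(N)}$ for which the class of $\D^{k-1}F$ lies in $W$.

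\begin{proof}[Proof of Theorem \ref{Thm1}]
Parts (1) and (2) follow from Theorem \ref{ThmBig}, because the Hecke algebra is defined over $\Q$ and preserves $W$. The expansions in (3) were obtained above. If the expansion at $\infty$ vanishes, then $\D^{k-1}F=0$, so $F$ is constant and hence zero.

Every $f\in S_k^!(N;K_\frakp)$ has a unique preimage in $\mathbb H_{2-k}^{\Gamma_0(N)}$, if for $k=2$ we ask that its constant term at $\infty$ vanish. By uniqueness this preimage is Galois invariant. Hence $\D^{k-1}H_{2-k}$ is the full inverse image of $W$ in $S_k^!$, and
\[M_k^!=S_k^!\oplus\Eis=\D^{k-1}H_{2-k}\oplus M_k.\]
This gives the first sequence. It also gives $H_{2-k}/M^!_{2-k}\simeq W$, and the pairing \eqref{EqPair} identifies $W$ with $S_k^*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm2} (1) and (2)]
By Riemann--Roch, every polar part occurs in $S_k^!$, and it determines the form up to $S_k$. So every polar part occurs in $H_{2-k}(N;K_\frakp)$, and it determines the form up to $M_{2-k}$. Taking $\xi=\omega_E$ in \eqref{EqRec} shows that \eqref{EqPP} holds. These equations determine the constant terms from the polar part, again up to $M_{2-k}$. Thus at every place, taking principal parts is a bijection onto the solutions of \eqref{EqPP}. The pairing with cusp forms and the action of the Hecke algebra on principal parts do not depend on $\nu$. This proves (1).

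Decompose the level $N$ part of $\cP$ as $\cP^g\oplus\cP'$, where $\cP^g$ is the generalized eigenspace of $g$ for the self-adjoint operators $T_\ell$, $\ell\nmid N$. By multiplicity one, $\cP^g$ has dimension $2$ and meets $S_k$ in the line through $g$. Choose $f_0\in S^!_k(N;K)$ with the same polar part as the forms $\D^{k-1}F^\nu$.

By the definition of $H^g_{2-k}$, the $\cP'$-components of $f_0$ and of $\D^{k-1}F^\nu$ are orthogonal to $S_k$, and so lie in $S_k$. We subtract the first from $f_0$. The second also lies in the splitting, so it is zero. Therefore $\D^{k-1}F^\nu=f_0+\alpha^\nu g$ for some $\alpha^\nu\in K_\nu$, which is (2).
\end{proof}

The splitting meets $\cP^g$ in a Hecke stable line. Hence for primes $\ell\nmid N$,
\begin{equation}\label{EqEigen}
F^\nu|(\widehat T_\ell-a_g(\ell))\in M^!_{2-k}(N;K),
\end{equation}
and this form is independent of $\nu$, since its principal part is.

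\begin{remark}\label{RmkGriffin}
Let $k=2$, let $N$ be square free, and let $p\nmid N$. The derivatives of Griffin's functions define a splitting, and for this splitting our space is his. Indeed, his space is spanned by functions $F'$ with $F'|(\widehat T_p-a)$ weakly holomorphic for a cuspidal eigenvalue $a$. They are analytic on residue discs, since the estimate in the proof of \cite[Lemma 4.1]{Griffin} is uniform on closed subdiscs. So is our function $F$ with the same expansion at $\infty$, since for $k=2$ the residue discs are good. Then $F-F'$ is a function on $X_0(N)(\overline{\mathbb F}_p)$ killed by $\mathrm{Fr}+p\,\mathrm{Fr}^{-1}-a$. Frobenius has finite orbits and $x^2-ax+p$ vanishes at no root of unity, so $F=F'$.
\end{remark}

\section{Traces of CM values}\label{SecTraces}

\subsection{Principal cycles}
A \emph{cycle} is an element $Z=(Z_y)$ of $\bigoplus_{y\in Y(\Qb)}\V_y$, and we put $F(Z)=\sum_y\langle\tF(y),Z_y\rangle$. A $\Gamma_0(N)$-invariant cycle assigns an element of $\Sym^nH^1_{dR}(E)$ to each elliptic curve $E/\Qb$ with a cyclic subgroup of order $N$. It therefore makes sense to say that it is defined over $K$.

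A de Rham class over $\Qb$ will be called a \emph{Tate class of weight $2m$} if it satisfies two conditions. Under every embedding $\Qb\to\C$ it lies in $\Fil^m\cap\overline{\Fil^m}$. Under every embedding $\Qb\to\C_p$, for every $p$, it has weight $2m$ and is killed by $\sN$. We call $Z$ \emph{principal} if $Z=(\Res_y\xi)_{y\in Y}$ for a Tate class $\xi\in H^1(Y-\Sigma,\V)$ of weight $k$, for some $\Sigma$. Principal cycles form a $\Qb$ vector space.

\begin{proposition}\label{PropPrincipal}
Let the forms $F^\nu\in H_{2-k}(N;K_\nu)$ have a common principal part $\Pi$ defined over $K$. If $Z$ is principal, $\Gamma_0(N)$-invariant and defined over $K$, then $F^\nu(Z)$ lies in $K$ and is independent of $\nu$.
\end{proposition}
\begin{proof}
By Lemma \ref{LemLog} we may represent the Tate class by a logarithmic form $\xi$ over $\Qb$. Let $b\in\Qb$ be the right hand side of \eqref{EqValue}, and let $\iota$ be an embedding of $\Qb$ into $\C$ or $\C_p$ which extends $K\to K_\nu$. We claim that $F^\nu(Z)=\iota(b)$.

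For $\nu=\sigma$ this is Proposition \ref{PropComplex}. For $\nu=\frakp$, the class $\pr\xi$ has weight $k$ and is killed by $\sN$. It is zero because $\cP$ is pure of weight $k-1$, so the claim follows from \eqref{EqRec}. Finally $F^\nu(Z)$ does not depend on the choice of $\iota$, and so $b\in K$.
\end{proof}

\subsection{Heegner cycles}
We let $u\otimes v\in\cH\otimes\cH$ act as the map $\langle u,\cdot\rangle v$, whose trace is $\langle u,v\rangle$. Let $V_0\subset M_2(\Q)$ be the matrices of trace $0$. An element $x\in V_0$ with $\det x>0$ fixes a CM point $\tau_x\in\mathfrak H$ and defines a quasi-endomorphism of the elliptic curve there. Let $[x]$ be the image of its class in $\Sym^2\cH_{\tau_x}$.

Fix $c\in\Q_{>0}$ and give $M_2(\Q)=V_0\oplus\Q$ the quadratic form $c\det$. For each of these three quadratic spaces $V$, let $\mathcal S(V)$ be the space of $\Qb$-valued functions which are supported on a lattice and periodic under a sublattice. The Weil representation of $\Mp_2(\Z)$ acts on $\mathcal S(V)$ with finite orbits. It commutes with the orthogonal group and respects tensor products. We write it as $\phi\mapsto\phi|\gamma$, normalized so that theta series satisfy $\theta(\phi)|\gamma=\theta(\phi|\gamma)$. For $m>0$ and $\Gamma(M)$-invariant $\phi\in\mathcal S(V_0)$, define the cycle
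\[Z(m,\phi)=\sum_{\substack{x\in\Gamma(M)\backslash V_0\\ c\det x=m}}\phi(x)\,[x]^{\kappa-1},\]
where each term is placed at $\tau_x$.

\begin{proposition}\label{PropModular}
Suppose $(\phi|\gamma)(0)=0$ for all $\gamma\in\Mp_2(\Z)$, and let $M$ be sufficiently divisible. Let $\lambda$ be a $\Qb$-linear map from cycles to $\C$ which kills the principal cycles. Then $\Theta(\phi)=\sum_{m>0}\lambda(Z(m,\phi))q^m$ converges on $\mathfrak H$, and $\Theta(\phi)|_{\kappa+1/2}\gamma=\Theta(\phi|\gamma)$.
\end{proposition}
\begin{proof}
Put $\W=\V_\kappa\boxtimes\V_\kappa$ on $Y^2$. For $\alpha\in\GL_2^+(\Q)$ let $G_\alpha=\{(\tau,\alpha\tau)\}\subset\mathfrak H^2$. Along $G_\alpha$ the two elliptic curves are related by a quasi-isogeny, which acts on $H^1$ by the matrix $\alpha$. We write $\alpha$ also for its class in $\cH\boxtimes\cH$, so that $\alpha^\kappa$ is a horizontal section of $\W$ on $G_\alpha$. For $\Gamma(M)^2$-invariant $\Phi\in\mathcal S(M_2(\Q))$, the locally finite sum
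\[\sum_{c\det\alpha=m}\Phi(\alpha)\,(G_\alpha,\alpha^\kappa)\]
descends to an algebraic divisor $T(m,\Phi)$ on $Y^2$ with coefficients in $\W$.

These are the special cycles of Funke and Millson for signature $(2,2)$ and harmonic tensors of degree $\kappa$. By \cite[Theorem 1.1]{FM}, the series of classes
\[\Omega(\Phi)=\sum_{m>0}[T(m,\Phi)]\,q^m,\qquad[T(m,\Phi)]\in H^2(Y^2(\C),\W),\]
is holomorphic and is the cohomology class of a theta series of weight $\kappa+2$ attached to $\Phi$. In particular $\Omega(\Phi)|_{\kappa+2}\gamma=\Omega(\Phi|\gamma)$.

On the diagonal there is a contraction $\con:\V_\kappa\otimes\V_\kappa\to\V$ given by $u^\kappa\otimes v^\kappa\mapsto\langle u,v\rangle(uv)^{\kappa-1}$. For $\alpha=x+t\in\cH\otimes\cH$, with $x$ of trace $0$ and $t$ a scalar, we have
\begin{equation}\label{EqCon}
\con(\alpha^\kappa)=2t\,[x]^{\kappa-1}.
\end{equation}
Indeed, an $\SL_2$-covariant of $\alpha$ with values in $\Sym^{2\kappa-2}$ is $[x]^{\kappa-1}$ times an invariant. Here the invariant has degree one, and it is found by taking $\alpha=u\otimes v$.

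Consider finite $\Qb$-linear combinations $T=\sum_\alpha n_\alpha(G_\alpha,\alpha^\kappa)$ of divisors $T(m,\Phi)$, with each $\Phi$ vanishing on the scalar matrices. Let $T^\delta$ be the cycle on $Y$ whose component at $\tau$ is $\sum_{\alpha\tau=\tau}n_\alpha\con(\alpha^\kappa)$. \emph{We claim that $T^\delta$ is principal if $[T]=0$.}

Let $U\subset Y^2$ be the complement of the support of $T$. Since $\kappa\geq1$ we have $H^0(Y,\V_\kappa)=0$, and so $H^1(Y^2,\W)=0$ by the K\"unneth formula. The localization sequence now shows that a class in $H^1(U,\W)$ is determined by its residues, and that there is a class $\Xi$ with residue $T$. As the residue map is defined over $\Qb$, so is $\Xi$.

Choose a smooth algebraic point $z$ of the support on each component. Taking residues along transversal curves gives an injection
\[H^1(U,\W)\to\bigoplus_z\W_z(-1),\]
which is a morphism at every place, complex or $p$-adic. The class of a quasi-isogeny is the image of a generator of $\wedge^2H^1$, so it is a Tate class of weight $2$. Hence the image of $\Xi$ is a Tate class of weight $k+2$. So is $\Xi$ itself, by injectivity and the strictness of morphisms of mixed Hodge structures.

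The diagonal meets the support of $T$ in a finite set $\Sigma$. Restrict $\Xi$ to the diagonal and apply $\con$, to get $\xi\in H^1(Y-\Sigma,\V)$. The map $\con$ is a projection onto a summand $\V\otimes\wedge^2\cH$, followed by removal of the line $\wedge^2\cH$ of weight $2$. Hence $\xi$ is a Tate class of weight $k$. On a small ball around $(\tau,\tau)$, comparing residues gives
\[\Xi=\sum_{\alpha\tau=\tau}n_\alpha\,\alpha^\kappa\,d\log(\tau_2-\alpha\tau_1)\]
in cohomology. As $\alpha$ is not scalar, $\tau_1-\alpha\tau_1$ has a simple zero at $\tau$. So $\xi$ has residue $T^\delta$, proving the claim.

The classes $[T]$ lie, up to a fixed power of $2\pi i$, in Betti cohomology with coefficients in $\Qb$. By the claim there is therefore a linear functional $\lambda'$ on $H^2(Y^2(\C),\W)$ with $\lambda'([T])=\lambda(T^\delta)$ for all $T$. Since $\phi(0)=0$, equation \eqref{EqCon} gives
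\[\lambda'\,\Omega(\phi\otimes\psi)=2\,\Theta(\phi)\,\theta(\psi),\qquad\text{where }\theta(\psi)=\sum_{t\in\Q}\psi(t)\,t\,q^{ct^2}.\]
Take $\psi=\leg{-4}\cdot$, supported on $\Z$, and choose $M$ so that the finitely many functions $\phi|\gamma\otimes\psi|\gamma'$ are $\Gamma(M)^2$-invariant. The identity then holds for each of these products. By Jacobi's formula $\theta(\psi)=2\eta(8c\tau)^3$, which has weight $3/2$ and no zeros on $\mathfrak H$. Hence each $\Theta(\phi|\gamma)$ converges. Applying $\gamma$ to the identity and cancelling $\theta(\psi|\gamma)$ gives the transformation law.
\end{proof}

\subsection{The twisted traces}
Let $\mathcal Q_{N,d,h}$ be the set of all integral binary quadratic forms $Q=[A,B,C]$ of discriminant $d$ with $N\mid A$ and $B\equiv h\pmod{2N}$. For $d<0$ this includes the negative definite forms. Put $x_Q=\left(\begin{smallmatrix}-B&-2C\\2A&B\end{smallmatrix}\right)$ and $\tau_Q=\tau_{x_Q}$. Let $w_Q$ be the order of the stabilizer of $Q$ in $\Gamma_0(N)/\{\pm1\}$, and let $\chi_D$ be the genus character of \cite[\S I.2]{GKZ}. Define
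\begin{equation}\label{EqTrace}
\mathbf t_{D,s}(\Delta,r)(F)=\frac1{\sqrt D}\sum_{Q\in\mathcal Q_{N,D\Delta,rs}/\Gamma_0(N)}\frac{\chi_D(Q)}{w_Q}\,\big\langle\tF(\tau_Q),[x_Q]^{\kappa-1}\big\rangle.
\end{equation}
For $k=2$ the last factor is $F(\tau_Q)$. For complex $F$ in general, writing $\tF$ in an eigenbasis for $x_Q$ shows that it is a fixed rational multiple of $(2A\tau_Q+B)^{\kappa-1}\,\partial^{\kappa-1}F(\tau_Q)$. Here $\partial$ is the raising operator, equal to $\D-\frac{j}{4\pi\operatorname{Im}\tau}$ in weight $j$.

Take $c=1/(4N|D|)$. Define $\phi_r\in\mathcal S(V_0)$ by $\phi_r(x_Q)=\chi_D(Q)$ if $Q\in\mathcal Q_{N,D\Delta,rs}$ for some integer $\Delta\equiv r^2\pmod{4N}$, and by $0$ elsewhere. Then \eqref{EqTrace} equals $F(Z(\Delta,r))$, where $Z(\Delta,r)$ is $Z(|\Delta|/4N,\phi_r)$ divided by $\sqrt D$ and by the degree of $Y\to Y_0(N)$. We use three standard properties.

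(i) Under the Weil representation, the $\phi_r$ transform like the components of a form of type $\tilde\rho$, where $\tilde\rho=\rho$ if $D<0$ and $\tilde\rho=\overline\rho$ if $D>0$ \cite[\S3]{AE}.

(ii) The cycle $Z(\Delta,r)$ is defined over $\Q$. To see this, extend $\phi_r$ to the finite adeles. By the formula for $\chi_D$ in \cite[\S I.2]{GKZ}, conjugation by a matrix $u\in\GL_2(\widehat\Z)$ of type $\Gamma_0(N)$ multiplies $\phi_r$ by $\leg D{\det u}$. A Galois automorphism changes the Weil pairing of a basis of the Tate module by the cyclotomic character. It therefore acts on $Z(|\Delta|/4N,\phi_r)$ by the same sign as on $\sqrt D$.

(iii) For a prime $\ell\nmid2ND$, replacing $F$ by $F|\widehat T_\ell$ acts on the numbers \eqref{EqTrace} as the weight $\kappa+1/2$ operator $\bT_\ell$. This is the usual Hecke relation for Heegner points \cite[\S I.1]{GKZ}, combined with $[\ell x]^{\kappa-1}=\ell^{\kappa-1}[x]^{\kappa-1}$.

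\begin{proof}[Proof of Theorem \ref{Thm2} (3) and (4)]
Let $R=(\prod_\nu K_\nu)/K$, with $K$ embedded diagonally, and let $t(\Delta,r)\in R$ be the class of $(\mathbf t_{D,s}(\Delta,r)(F^\nu))_\nu$. Fix a prime $\ell\nmid2ND$ and put
\[\phi_r'(x)=\sum_\gamma\phi_r(\gamma x\gamma^{-1})-(\ell+1)\phi_r(x),\]
where $\gamma$ runs over the $\ell+1$ cosets defining $T_\ell$. These functions satisfy (i) and vanish at $0$. The associated cycles $Z'(\Delta,r)$ are defined over $\Q$, and
\[F(Z'(\Delta,r))=\big(F|(\ell^{1-\kappa}\widehat T_\ell-\ell-1)\big)(Z(\Delta,r)).\]
By \eqref{EqEigen}, the class of $(F^\nu(Z'(\Delta,r)))_\nu$ in $R$ is $(\ell^{1-\kappa}a_g(\ell)-\ell-1)\,t(\Delta,r)$. The factor is non-zero because $g$ is cuspidal.

Suppose a finite rational relation $\sum n(\Delta,r)b(\Delta,r)=0$ holds for the coefficients of every form in $S_{\kappa+1/2,\tilde\rho}$. For each $\lambda$ as in Proposition \ref{PropModular}, the vector $(\Theta(\phi'_r))_r$ is such a form. So every $\lambda$ kills $\sum n(\Delta,r)Z'(\Delta,r)$, and this cycle is principal. Proposition \ref{PropPrincipal} then gives $\sum n(\Delta,r)t(\Delta,r)=0$.

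Since the cusp forms have a rational basis, it follows that the $t(\Delta,r)$ are the coefficients of an element of $S_{\kappa+1/2,\tilde\rho}(K)\otimes_KR$. By (iii) and \eqref{EqEigen}, this element has the Hecke eigenvalues of $g$. Hence $t(\Delta,r)=\mathbf b_g(\Delta,r)\boldsymbol\alpha$ for some $\boldsymbol\alpha\in R$. Lifting $\boldsymbol\alpha$ to $\prod_\nu K_\nu$ gives (3).

If $L(g,\Delta,\kappa)=0$, then $\mathbf b_g(\Delta,r)=0$ by Waldspurger \cite{Walds}, and (4) follows from (3). Suppose instead that $k=2$ and $L'(g,D,1)=0$. Let $e$ be a polynomial over $K$ in the $T_\ell$, $\ell\nmid N$, which projects $S_2(N;K)$ onto $g$ and kills the constant functions. We claim that the degree $0$ divisor $e\sqrt D\,Z(\Delta,r)$ vanishes in $J_0(N)(\Qb)\otimes K$. Galois acts on it through $\leg D\cdot$. If $L(g,D,1)\neq0$, the claim follows from Kato's finiteness theorem \cite[Corollary 14.3]{Kato}. Otherwise $L(g,D,\cdot)L(g,\Delta,\cdot)$ has vanishing derivative at $1$, and the claim follows from the Gross--Zagier formula of \cite[Theorem 1.2]{YZZ2}.

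Thus $eZ(\Delta,r)$ is a linear combination of divisors of rational functions $u$. Each $du/u$ is a Tate class, being pulled back from $\mathbb G_m$, so $eZ(\Delta,r)$ is principal. Finally
\[F^\nu(Z(\Delta,r))=F^\nu(eZ(\Delta,r))+\big(F^\nu|(1-e)\big)(Z(\Delta,r)).\]
Both terms lie in $K$ and are independent of $\nu$, by Proposition \ref{PropPrincipal} and \eqref{EqEigen}.
\end{proof}

\section{$\frakp$-adic forms of half-integer weight}\label{SecHalf}

Let $w=3/2-\kappa$, $M=8N$ and $p\nmid M$, so that $X$ has good reduction. There is no analog of $\D^{k-1}$ to integrate in this weight. Instead we solve the equation $(a-\bT_p)\ff^\frakp=\hh$ for weakly holomorphic $\hh$, separately on the supersingular discs, the ordinary discs and the Tate discs.

We first justify the assertion preceding Theorem \ref{Thm3}. By Shimura and Deligne, the eigenvalues of $\bT_p$ on the cusp forms of weight $\kappa+1/2$ orthogonal to the unary theta series satisfy the bound imposed on $a$. The Bruinier--Funke pairing is defined over $\Q$. Hence each eigenspace is spanned by shadows of forms $\ff$ with algebraic polar part, and $(a-\bT_p)\ff$ is then algebraic up to a holomorphic form of weight $w$. The operator $a-\bT_p$ is invertible on holomorphic forms, which are zero or theta series, and on constant terms. So after adding a holomorphic form we have $\ff\in H^a_{w,\tilde\rho}$.

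\subsection{Hecke operators at $p$}
Since $\eta$ has no zeros, we define a \emph{form of weight $w$ and type $\tilde\rho$} on $Y(\C_p)$ to be a symbol $\eta^3\mathbf u$. Here $\mathbf u$ is a vector of sections of $\omega^{-\kappa}$, transforming under $\SL_2(\Z/M\Z)$ by $\tilde\rho$ divided by the multiplier of $\eta^3$. Quotients $(\eta^3|\gamma)/\eta^3$ are modular units over $\Qb$, so the classical Hecke operators make sense for these forms.

We drop the subscript $p$ from $\bT,\bU,\bS,\bV$. On functions, $\bV$ is the invertible operator $\sum f_r(\tau)\mathfrak e_r\mapsto\sum f_r(p^2\tau)\mathfrak e_{pr}$. If $\mathbf G$ has type $\tilde\rho$ on $\Gamma_0(p)$ and $m\geq1$, then $\bV^{-m}\mathbf G$ has type $\tilde\rho$ on $\Gamma^0(p^{2m})$. Define
\[\mathbf B_m\mathbf G=p^{-2mw}\sum_{\gamma\in\Gamma^0(p^{2m})\backslash\SL_2(\Z)}(\bV^{-m}\mathbf G)|_{w,\tilde\rho}\,\gamma.\]
The value of $\mathbf B_m\mathbf G$ at an elliptic curve $E$ is a weighted sum of the values of $\mathbf G$ at the pairs
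\begin{equation}\label{EqPairs}
\big(E/C,\ (E[p]+C)/C\big),\qquad C\subset E\text{ cyclic of order }p^{2m}.
\end{equation}

Put $\mathbf B_0=1$. On forms for the full group, $\mathbf B_m$ is the Hecke operator of the primitive matrices of determinant $p^{2m}$. In particular $\mathbf B_1=\bT$, and the usual Hecke relations (see \cite[\S4]{EZ}) read
\begin{equation}\label{EqGen}
(1-z\bT+p^{k-1}z^2)\sum_{m\geq0}z^m\mathbf B_m=1-p^{k-2}z^2.
\end{equation}
If $\hh$ is weakly holomorphic, then each $\bU^j\hh$ is modular on $\Gamma_0(p)$. The trace from $\Gamma^0(p^{2m+2j})$ to $\Gamma^0(p^{2m})$ is a sum over $p^{2j}$ translations, and it sends $\bV^{-m-j}\hh$ to $p^{2j}\bV^{-m}\bU^j\hh$. As $2-2w=k-1$, we obtain
\begin{equation}\label{EqBU}
\mathbf B_{m+j}\hh=p^{(k-1)j}\,\mathbf B_m\bU^j\hh\qquad(m\geq1).
\end{equation}

On the ordinary locus, the canonical subgroups define $\bU$ and $\bV$ geometrically, and then \eqref{EqHeckeHalf} defines $\bS$. On $q$-expansions we have $\bU\bV=1$, $\bU\bS=\bS\bV=0$ and $\bS^3=\bS$. Hence
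\begin{equation}\label{EqFactor}
1-z\bT+p^{k-1}z^2=(1-p^{k-1}z\bU)(1-p^{\kappa-1}z\bS)(1-z\bV).
\end{equation}
Identities of this kind hold for arbitrary forms on the ordinary locus. Indeed, they hold for weakly holomorphic forms by the $q$-expansion principle. At a given point each side involves only finitely many values, and since $Y$ is affine these can be matched by a weakly holomorphic form. For the same reason $\bU,\bS,\bV$ commute with $\bT_\ell$ for $\ell\neq p$, and with the Atkin--Lehner involutions.

\subsection{Convergence}
Let $v(E)\in[0,1]$ be the truncated valuation of the Hasse invariant. We recall the theorem of Katz and Lubin \cite[Theorem 3.3]{Buzzard}. The curve $E$ has a canonical subgroup exactly when $v(E)<\frac p{p+1}$. Call a $p$-isogeny $E\to E'$ \emph{canonical} if its kernel is this subgroup.
\begin{itemize}
\item If the isogeny is not canonical, then its dual is, and $v(E')=\min(\frac{v(E)}p,\frac1{p+1})$.
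\item If it is canonical and $v(E)<\frac1{p+1}$, then $v(E')=pv(E)$.
\item If it is canonical and $v(E)\geq\frac1{p+1}$, then either its dual is canonical or $E'$ has no canonical subgroup.
\end{itemize}

\begin{lemma}\label{LemSS}
Let $\hh$ be weakly holomorphic, and let $z\in\C_p$ satisfy $|z|_p<p^{k-1}$.
\begin{enumerate}
\item The series $\sum_j(p^{k-1}z)^j\bU^j\hh$ converges to a rigid analytic form on the locus $v\leq1/2$, meromorphic at the cusps.
\item The series $\sum_mz^m\mathbf B_m\hh$ converges uniformly on the locus $v\geq\epsilon$, for every rational $0<\epsilon<1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Consider the Banach space of rigid forms on the affinoid $\{v\leq1/2\}\subset X$ whose poles at the cusps have order at most a fixed bound. Choose the bound so that the space contains $\hh$. The operator $\bU$ preserves this space and factors through restriction to $\{v\leq1/(2p^2)\}$, so it is compact. The supremum of the $q$-expansion coefficients is a norm on the space, and $\bU$ does not increase it. Hence all eigenvalues of $\bU$ have absolute value at most $1$. By the spectral theory of compact operators \cite{Serre}, the spectral radius is at most $1$. This gives (1).

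Let $v(E)\geq\epsilon$, and factor a cyclic isogeny of degree $p^{2m}$ out of $E$ into $p$-isogenies. No step is the dual of the one before it. By the list above, the chain begins with a number of canonical steps which is bounded in terms of $\epsilon$. All later steps are non-canonical, and each divides $v$ by at least $p$. So there is an $m$, depending only on $\epsilon$, for which every pair \eqref{EqPairs} is a curve with $v\leq1/2$ together with its canonical subgroup. For this $m$, the operator $\mathbf B_m$ is a bounded map from the Banach space above to the forms on $\{v\geq\epsilon\}$. Now (2) follows from (1) and \eqref{EqBU}.
\end{proof}

Let $\beta\in\Qb$ be a root of $x^2-ax+p^{k-1}$ with $v_p(\beta)\leq(k-1)/2$, and from now on put $z=\beta^{-1}$. Then Lemma \ref{LemSS} applies, and
\[z(a-\bT)=1-z\bT+p^{k-1}z^2.\]
The complex absolute value of $\beta$ is $p^{(k-1)/2}=p^{1-w}$. In particular $p^{k-2}z^2\neq1$. Since $\bS^3=\bS$, the operator $1-p^{\kappa-1}z\bS$ therefore has an inverse which is a polynomial in $\bS$.

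\begin{lemma}\label{LemOrd}
The operator $1-z\bV$ is bijective on the space of forms which are defined on the non-cuspidal ordinary residue discs and are analytic on each of them.
\end{lemma}
\begin{proof}
We may work on a finite union of discs which is stable under $\SL_2(\Z/M\Z)$ and under the map defining $\bV$. It suffices to invert $1-z^d\bV^d$ for one $d\geq1$. For $d$ sufficiently divisible, $\bV^d$ acts on each disc and each component by $u\mapsto\mu\cdot(u\circ\Psi)$. Here $\mu$ is a bounded analytic function, and $\Psi$ is a lift of a power of Frobenius which fixes the canonical lift. In a parameter $t$ centered at that point, $|\Psi(t)|\leq\max(|pt|,|t|^p)$. So on each closed subdisc the $i$-th iterate of $\Psi$ is $O(p^{-i})$. If $j$ is large, it follows that $\sum_i(z\bV)^{di}$ converges on the forms which vanish to order $j$ at the canonical lifts.

It remains to show that $\beta^d$ is not an eigenvalue of $\bV^d$ on the finite dimensional space of jets. The canonical lift is a CM point, and near it $\bV^d$ is a branch of a correspondence over $\Qb$. So the eigenvalues are algebraic, and we may compute them over $\C$. There the branch is $\pm p^{-wd}$ times the weight $w$ slash operator of an element of $\SL_2(\mathbb R)$ which fixes the CM point in $\mathfrak H$. Its eigenvalues on jets have absolute value $p^{-wd}$, whereas $|\beta^d|=p^{(1-w)d}$.
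\end{proof}

\subsection{Proof of Theorem \ref{Thm3}}
Let $\ff\in H^a_{w,\tilde\rho}$ have principal part $\Pi$, and put $\hh=(a-\bT)\ff$. We define a form $\ff_\beta$ in three steps. On the supersingular discs, let
\[\ff_\beta=\frac z{1-p^{k-2}z^2}\sum_{m\geq0}z^m\,\mathbf B_m\hh,\]
which is analytic by Lemma \ref{LemSS}. Next, the same lemma shows that
\[\mathbf G=z\,(1-p^{\kappa-1}z\bS)^{-1}\sum_{j\geq0}(p^{k-1}z)^j\bU^j\hh\]
is a rigid form on the ordinary locus, meromorphic at the cusps. On the non-cuspidal ordinary discs, let $\ff_\beta$ be the solution of
\begin{equation}\label{EqV}
(1-z\bV)\ff_\beta=\mathbf G
\end{equation}
given by Lemma \ref{LemOrd}. Finally, applying \eqref{EqFactor} to $\Pi$ shows that $\mathbf G$ has principal part $(1-z\bV)\Pi$. Let $\mathbf G_{>0}$ be the rest of its $q$-expansion, which has bounded coefficients. On the Tate discs, let
\begin{equation}\label{EqQexp}
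\ff_\beta=\Pi+\sum_{i\geq0}z^i\,\bV^i\mathbf G_{>0}.
\end{equation}
This converges for $0<|q|<1$ and also satisfies \eqref{EqV}.

By \eqref{EqGen} and \eqref{EqFactor}, we have $(a-\bT)\ff_\beta=\hh$ at every point. Following Griffin's normalization, we put $\ff^\frakp=\ff_\beta$ if $v_p(\beta)<(k-1)/2$. Otherwise both roots are allowed, and we let $\ff^\frakp$ be the average of the two forms $\ff_\beta$.

Suppose $\ff$ is weakly holomorphic with algebraic coefficients. Then \eqref{EqGen} gives $\ff_\beta=\ff$ on the supersingular discs. Also $\mathbf G=(1-z\bV)\ff$, which gives $\ff_\beta=\ff$ elsewhere. This proves (1).

By (1), we have $\bT\ff^\frakp=a\ff^\frakp-\hh=(\bT\ff)^\frakp$. The other operators in (2) are given by correspondences which preserve $v$ and map residue discs isomorphically to residue discs. They commute with $\bU$, $\bS$, $\bV$ and the $\mathbf B_m$, and hence with each step of the construction. This proves (2).

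Part (3) follows from \eqref{EqQexp}, since the $q$-expansion determines $\Pi$ and $\hh$, and these determine $\ff^\frakp$.

For (4), we have $k=2$, and $\ff\in H^a_{1/2,\tilde\rho}$ by \cite[\S8]{Griffin}. Griffin's series is the coefficient-wise limit as $m\to\infty$ of
\[\sum_{j<m}z^{j+1}\bT_{p^j}\hh+\frac1{1-z^d}\sum_{j=m}^{m+d-1}z^{j+1}\bT_{p^j}\hh,\]
where $d$ is even, averaged over the roots in the same way as above. This expression is $z/(1-z^d)$ times a partial sum of the power series
\[(1-z^d)\sum_{j\geq0}z^j\bT_{p^j}\hh=(1-z^d)(1-z\bV)^{-1}(1-z\bS)^{-1}(1-pz\bU)^{-1}\hh.\]
The factor $1-z^d$ clears the poles at $z=\pm1$, so each Fourier coefficient of this power series converges for $|z|_p<p$. Evaluating at $z=\beta^{-1}$ shows that the limit is \eqref{EqQexp}. \qed

\begin{thebibliography}{99}

\bibitem{AE} C.~Alfes and S.~Ehlen. Twisted traces of CM values of weak Maass forms. \emph{J. Number Theory}, 133, 2013.

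\bibitem{BDP} M.~Bertolini, H.~Darmon, and K.~Prasanna. Generalized Heegner cycles and $p$-adic Rankin $L$-series. \emph{Duke Math. J.}, 162, 2013.

\bibitem{Besser} A.~Besser. Syntomic regulators and $p$-adic integration II: $K_2$ of curves. \emph{Israel J. Math.}, 120, 2000.

\bibitem{BGV} F.~Binda, M.~Gallauer, and A.~Vezzani. Motivic monodromy and $p$-adic cohomology theories. arXiv:2306.05099.

\bibitem{BGK} K.~Bringmann, P.~Guerzhoy, and B.~Kane. Mock modular forms as $p$-adic modular forms. \emph{Trans. Amer. Math. Soc.}, 364, 2012.

\bibitem{BF} J.~H. Bruinier and J.~Funke. On two geometric theta lifts. \emph{Duke Math. J.}, 125, 2004.

\bibitem{BOR} J.~H. Bruinier, K.~Ono, and R.~C. Rhoades. Differential operators for harmonic weak Maass forms and the vanishing of Hecke eigenvalues. \emph{Math. Ann.}, 342, 2008.

\bibitem{Buzzard} K.~Buzzard. Analytic continuation of overconvergent eigenforms. \emph{J. Amer. Math. Soc.}, 16, 2003.

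\bibitem{CC} L.~Candelori and F.~Castella. A geometric perspective on $p$-adic properties of mock modular forms. \emph{Res. Math. Sci.}, 4, 2017.

\bibitem{ColemanRec} R.~Coleman. Reciprocity laws on curves. \emph{Compositio Math.}, 72, 1989.

\bibitem{ColemanShimura} R.~Coleman. A $p$-adic Shimura isomorphism and $p$-adic periods of modular forms. \emph{Contemp. Math.}, 165, 1994.

\bibitem{CG} R.~Coleman and B.~Gross. $p$-adic heights on curves. \emph{Adv. Stud. Pure Math.}, 17, 1989.

\bibitem{Colmez} P.~Colmez. Int\'egration sur les vari\'et\'es $p$-adiques. \emph{Ast\'erisque}, 248, 1998.

\bibitem{CN} P.~Colmez and W.~Nizio\l. On the cohomology of $p$-adic analytic spaces, I: The basic comparison theorem (arXiv:2104.13448), and II: The $C_{\mathrm{st}}$-conjecture.

\bibitem{Du} T.~Du. Modularity of Heegner cycles and arithmetic inner products on Kuga--Sato varieties. arXiv:2611.31153.

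\bibitem{EZ} M.~Eichler and D.~Zagier. \emph{The theory of Jacobi forms}. Birkh\"auser, 1985.

\bibitem{FM} J.~Funke and J.~Millson. Cycles with local coefficients for orthogonal groups and vector-valued Siegel modular forms. \emph{Amer. J. Math.}, 128, 2006.

\bibitem{Griffin} M.~J. Griffin. On $p$-adic harmonic Maass functions. arXiv:1707.02712.

\bibitem{GKZ} B.~Gross, W.~Kohnen, and D.~Zagier. Heegner points and derivatives of $L$-series. II. \emph{Math. Ann.}, 278, 1987.

\bibitem{GK} E.~Gro\ss e-Kl\"onne. De Rham cohomology of rigid spaces. \emph{Math. Z.}, 247, 2004.

\bibitem{GKO} P.~Guerzhoy, Z.~Kent, and K.~Ono. $p$-adic coupling of mock modular forms and shadows. \emph{Proc. Natl. Acad. Sci. USA}, 107, 2010.

\bibitem{Kato} K.~Kato. $p$-adic Hodge theory and values of zeta functions of modular forms. \emph{Ast\'erisque}, 295, 2004.

\bibitem{McGraw} W.~J. McGraw. The rationality of vector valued modular forms associated with the Weil representation. \emph{Math. Ann.}, 326, 2003.

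\bibitem{Nekovar} J.~Nekov\'a\v r. On $p$-adic height pairings. In \emph{S\'eminaire de Th\'eorie des Nombres, Paris, 1990--91}. Birkh\"auser, 1993.

\bibitem{Ramsey} N.~Ramsey. Geometric and $p$-adic modular forms of half-integral weight. \emph{Ann. Inst. Fourier}, 56, 2006.

\bibitem{MSaito} M.~Saito. Mixed Hodge modules. \emph{Publ. Res. Inst. Math. Sci.}, 26, 1990.

\bibitem{TSaito} T.~Saito. Modular forms and $p$-adic Hodge theory. \emph{Invent. Math.}, 129, 1997; supplement on the weight-monodromy conjecture in \emph{The arithmetic and geometry of algebraic cycles}, Kluwer, 2000.

\bibitem{Scholl1} A.~J. Scholl. Modular forms and de Rham cohomology; Atkin--Swinnerton-Dyer congruences. \emph{Invent. Math.}, 79, 1985.

\bibitem{Scholl2} A.~J. Scholl. Motives for modular forms. \emph{Invent. Math.}, 100, 1990.

\bibitem{Serre} J.-P. Serre. Endomorphismes compl\`etement continus des espaces de Banach $p$-adiques. \emph{Publ. Math. IH\'ES}, 12, 1962.

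\bibitem{Skoruppa} N.-P. Skoruppa. Developments in the theory of Jacobi forms. In \emph{Automorphic functions and their applications}, Khabarovsk, 1990.

\bibitem{SZ} N.-P. Skoruppa and D.~Zagier. Jacobi forms and a certain space of modular forms. \emph{Invent. Math.}, 94, 1988.

\bibitem{Vologodsky} V.~Vologodsky. Hodge structure on the fundamental group and its application to $p$-adic integration. \emph{Mosc. Math. J.}, 3, 2003.

\bibitem{Walds} J.-L. Waldspurger. Correspondance de Shimura. \emph{J. Math. Pures Appl.}, 59, 1980.

\bibitem{YZZ1} X.~Yuan, S.-W. Zhang, and W.~Zhang. The Gross--Kohnen--Zagier theorem over totally real fields. \emph{Compos. Math.}, 145, 2009.

\bibitem{YZZ2} X.~Yuan, S.-W. Zhang, and W.~Zhang. \emph{The Gross--Zagier formula on Shimura curves}. Princeton University Press, 2013.

\bibitem{Zagier} D.~Zagier. Modular points, modular curves, modular surfaces and modular forms. In Lecture Notes in Math., 1111. Springer, 1985.

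\bibitem{Zucker} S.~Zucker. Hodge theory with degenerating coefficients: $L_2$ cohomology in the Poincar\'e metric. \emph{Ann. of Math.}, 109, 1979.

\end{thebibliography}

\end{document}
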